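\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\test}{\mathrm{test}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
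\newtheorem{rem}[equation]{Remark}

\title[Product theory without partial adjoints]{Multilinear Calder\'on--Zygmund theory on product spaces without partial adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the bounded $n$-linear $m$-parameter singular integrals with Dini kernels by a testing condition on sets. Nothing is assumed about the partial adjoints, which may be unbounded. The condition implies an inequality of Coifman--Fefferman type, and through it all genuinely multilinear weighted estimates in the full range. We also prove the multilinear product $T1$ theorem under the Dini condition.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{From one estimate to the full range}
\subsubsection*{One-parameter theory}
If a multilinear singular integral operator (SIO) is bounded for one tuple of exponents, then it is bounded for all tuples, also with weights \cite{GT, LOPTT}. The proofs pass through a weak type endpoint estimate or through sparse domination. On a product space $\R^d = \R^{d_1} \times \cdots \times \R^{d_m}$ the endpoint estimate is false, and so is the direct analogue of sparse domination \cite{BCOR}.

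\subsubsection*{Linear multi-parameter theory}
For linear operators with H\"older kernels the principle survives. Journ\'e \cite{Jo} deduced $L^p$ bounds from an $L^2$ bound, and R.~Fefferman \cite{Fe88} deduced weighted bounds in two parameters. The product $T1$ theorem \cite{Jo, Ma} is less complete. It imposes conditions on the partial adjoints of $T$, and these can be unbounded when $T$ is bounded. Martikainen and Orponen \cite{MO} explain why no BMO type condition can be expected to characterise the boundedness of $T$ alone, and they point to testing conditions as an alternative.

\subsubsection*{Multilinear multi-parameter theory}
Li, Martikainen and Vuorinen \cite{LMV20} proved that a bilinear bi-parameter SIO with H\"older kernels is bounded in the full range if it satisfies $T1$ conditions together with its eight adjoints and partial adjoints. In particular, one Banach range estimate for $T$ \emph{and for each partial adjoint} gives all estimates. Their weighted bounds required the full paraproducts to vanish. That restriction was removed in \cite{ALMV}, and \cite{LMV21} reached the classes $A_{\vec p}$ for $n$-linear $m$-parameter operators.

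For less regular kernels one assumes that the modulus of continuity satisfies
\[
\int_0^1 \omega(t)\Big(1+\log\frac1t\Big)^{\alpha}\frac{\ud t}{t}<\infty .
\]
Airta, Martikainen and Vuorinen \cite{AMV} proved the multilinear bi-parameter $T1$ theorem with $\alpha = 1/2$ in the unweighted Banach range, and with $\alpha = 1$ for separate $A_{p_j}$ weights. Very recently K.~Li \cite{Li} reached the Dini condition $\alpha=0$ for linear one-parameter operators.

All of these multilinear results estimate the terms of a dyadic representation separately, and so all of them need the partial adjoints. We remove this hypothesis, and we work with $\alpha=0$.

\subsection{A characterisation of boundedness}
Weight classes are always taken with respect to rectangles. Definitions are in Sections \ref{sec:def} and \ref{sec:SIO}.

\begin{thm}\label{thm:main}
Let $n,m\ge1$, and let $T$ be an $n$-linear $m$-parameter SIO with a Dini modulus of continuity. The following are equivalent.
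\begin{enumerate}[\upshape(1)]
\item We have $|\langle T(f_1,\dots,f_n),f_0\rangle|\lesssim|\Omega|$ for all sets $\Omega$ and all step functions with $|f_j|\le 1_\Omega$, $0\le j\le n$.
\item We have $T\colon L^{p_1}\times\cdots\times L^{p_n}\to L^p$ for some $1<p_j\le\infty$ with $0<1/p=\sum_j 1/p_j\le1$.
\item For all $0<q<\infty$ and $v,W_1,\dots,W_n\in A_\infty$ we have
\[
\|T(f_1,\dots,f_n)\|_{L^q(v)}\lesssim\|W_1\cdots W_n\|_{L^q(v)}\qquad\text{whenever } |f_j|\le W_j .
\]
\item For all $1<p_j\le\infty$ with $1/p=\sum_j1/p_j>0$ and all $\vec w\in A_{\vec p}$ we have
\[
\|T(f_1,\dots,f_n)\,w_1\cdots w_n\|_{L^p}\lesssim\prod_{j=1}^n\|f_jw_j\|_{L^{p_j}} .
\]
\end{enumerate}
In {\upshape(3)} and {\upshape(4)} the functions $f_j$ are bounded and compactly supported, and the constants depend on the weights only through their characteristics.
\end{thm}

Section \ref{sec:example} contains a smooth operator to which the theorem applies and to which the $T1$ theorems above do not. The absence of a Coifman--Fefferman principle on product spaces is noted in \cite{LMV21}; condition (3) is such a principle, with $A_\infty$ majorants in place of the maximal function. The mixed-norm and commutator estimates that are deduced from (4) in \cite{LMV21} now hold for all operators satisfying (1).

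For $n=1$ condition (1) reduces to the Sawyer type condition
\[
\int_\Omega|T1_\Omega|\le C|\Omega|\qquad\text{for all finite unions $\Omega$ of dyadic rectangles.}
\]
Indeed, for $G\subset\Omega$ write $T1_G=T1_\Omega-T1_{\Omega\setminus G}$ on $\Omega\setminus G$. This gives $\int_\Omega|T1_G|\le2C|\Omega|$, and (1) follows by convexity.

\subsection{The $T1$ theorem}
The usual sufficient conditions also remain sufficient at this regularity.

\begin{thm}\label{thm:T1}
Let $T$ be an $n$-linear $m$-parameter operator that satisfies the $T1$ conditions of Definition \ref{defn:CZO} with a Dini modulus of continuity. Then {\upshape(1)--(4)} hold. In particular, this applies under the hypotheses of \cite{LMV20} with $t^\alpha$ replaced by any Dini modulus.
\end{thm}

We do not treat endpoint estimates or the sharp dependence on the weights. We also leave open whether $p<1$ can be allowed in the hypothesis (2).

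\subsection{Methodology}
Under (1) some of the dyadic model operators of $T$ may be unbounded, so we do not use a representation theorem. We split the functions along the level sets of the weights. If all the pieces lie on nearby level sets, then (1) applies. If two of them lie on distant level sets, then the mixed differences of $T(f_1,\dots,f_n)$ near the higher set are controlled by the kernels alone. An interior estimate now bounds this term by a constant plus a small multiple of the quantity being estimated, and we absorb the latter.

Several ingredients have precedents. Our discretisation is in the spirit of Figiel \cite{Fi}. Grouping scales into blocks of length $2^k$ appears in \cite{HRT} and is the key to \cite{Li}, where one also finds the correction by paraproducts with bounded symbols that we use in Section \ref{sec:T1}. The counting argument in Section \ref{sec:osc} plays the role of the covering lemmas of Journ\'e and Pipher \cite{Pi}. Lemma \ref{lem:sol} is a Solyanik estimate, as in Hagelstein--Parissis \cite{HP}, for a monotone family of weights.

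Sections \ref{sec:def} and \ref{sec:SIO} contain the preliminaries. The interior estimate is proved in Section \ref{sec:interior} and the kernel estimate in Section \ref{sec:osc}. Theorems \ref{thm:main} and \ref{thm:T1} are proved in Sections \ref{sec:main} and \ref{sec:T1}.

\section{Basic definitions and results}\label{sec:def}
\subsection{Basic notation}
We use the $\ell^\infty$ metric and write $[m]=\{1,\dots,m\}$. A rectangle is a product $R=I_1\times\cdots\times I_m$ of cubes $I_i\subset\R^{d_i}$. For $B\subset[m]$ we put $x_B=(x_i)_{i\in B}$ and $I_B=\prod_{i\in B}I_i$. The average $\ave{f}_{I_B}$ is taken in the variables $x_B$ and is a function of $x_{B^c}$. We write $x_{\hat\imath}=x_{\{i\}^c}$, $I^*=33I$ and $I_B^*=\prod_{i\in B}I_i^*$.

In each $\R^{d_i}$ we fix a dyadic grid $\calD_i$ such that every bounded set is contained in one of its cubes. By $h_I$ we denote a cancellative $L^2$ normalised Haar function, and we suppress the finite sum over such functions on $I$. The strong maximal operator is $M$, and $M_i$ is the dyadic maximal operator in the variable $x_i$.

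For $y,y'\in\R^d$ let $\calV(y,y')$ consist of the $2^m$ points $x$ with $x_i\in\{y_i,y_i'\}$. The \emph{mixed difference} of $h$ is
\[
\Box_{y,y'}h=\sum_{x\in\calV(y,y')}(-1)^{\#\{i\,:\,x_i=y_i'\}}h(x).
\]
It vanishes if $h$ does not depend on one of the variables.

\subsection{Weights}
The classes $A_s$ and the space $\bmo$ are defined using all rectangles. In particular,
\[
[u]_{A_1}=\sup_R\frac{\ave{u}_R}{\operatorname{ess\,inf}_Ru},\qquad
[w]_{A_\infty}=\sup_R\,\ave{w}_R\exp\ave{\log w^{-1}}_R .
\]
We have $\vec w\in A_{\vec p}$ if $\sup_R\ave{w^p}_R^{1/p}\prod_j\ave{w_j^{-p_j'}}_R^{1/p_j'}<\infty$, where $w=w_1\cdots w_n$. By Jensen's inequality this implies $w^p,w_j^{-p_j'}\in A_\infty$.

We use the following standard facts \cite{GCRF, CMP}. All constants depend only on the characteristics of the weights, and the statements hold uniformly for almost every slice.
\begin{enumerate}[(W1)]
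\item If $w\in A_\infty$, then $w\in A_s$ for all large $s$, $w$ satisfies a reverse H\"older inequality, and $\log w\in\bmo$. Moreover, $w=u_0u_1^{1-s}$ with $u_0,u_1\in A_1$.
\item If $w\in A_s$, $1<s<\infty$, then $M$ is bounded on $L^s(w;\ell^2)$. Let $\|M\|$ be its norm. The Rubio de Francia operator $\calR g=\sum_{k\ge0}(2\|M\|)^{-k}M^k|g|$ has norm at most $2$ on this space and satisfies $|g|\le\calR g$ and $[\calR g]_{A_1}\le2\|M\|$.
\item If $w\in A_\infty$ and $\|b\|_{\bmo}$ is small enough, then $we^b\in A_\infty$. This follows from the reverse H\"older and John--Nirenberg inequalities.
\item If $W_j\in A_\infty$ and $r>0$, then $\prod_j\ave{W_j}_R\lesssim\ave{(\prod_jW_j)^{1/r}}_R^r$. This is Jensen's inequality.
\item If $u\in A_1$ and $R'\subset R$, then $\ave{u}_R\le[u]_{A_1}\ave{u}_{R'}$. This remains true almost everywhere when some sides of $R'$, or of both rectangles, are points. Sums, minima and partial averages of $A_1$ weights belong to $A_1$.
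\end{enumerate}
We also need three known theorems. The first is $A_\infty$ extrapolation \cite{CMP04}, which holds for the basis of rectangles \cite[Chapter 3]{CMP}.

\begin{lem}\label{lem:extra}
Suppose that $\|f_k\|_{L^1(v)}\le C([v]_{A_\infty})\|g_k\|_{L^1(v)}$ for all $k$ and all $v\in A_\infty$. Then $\|(f_k)\|_{L^q(v;\ell^s)}\lesssim\|(g_k)\|_{L^q(v;\ell^s)}$ for all $0<q,s<\infty$ and $v\in A_\infty$.
\end{lem}

The second is the Fefferman--Stein inequality \cite[Chapter 7]{Du}, applied on slices: for $\sigma\in A_s$ and $H\in L^s(\sigma)$ we have
\begin{equation}\label{eq:FS}
\|H\|_{L^s(\sigma)}\lesssim\Big\|\sup_{x_i\in I\in\calD_i}\fint_I\fint_I|H(y_i,x_{\hat\imath})-H(y_i',x_{\hat\imath})|\ud y_i\ud y_i'\Big\|_{L^s(\sigma)} .
\end{equation}
The third is R.~Fefferman's theorem \cite{Fe81}: if $\sigma\in A_\infty$, then the strong maximal operator $M^\sigma$ formed with the measure $\sigma\ud x$ is bounded on $L^s(\sigma)$, $1<s<\infty$.

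\subsection{Product BMO}
For scalars indexed by the dyadic rectangles we set $\|\lambda\|_{\BMO}=\sup_\Omega(|\Omega|^{-1}\sum_{R\subset\Omega}|\lambda_R|^2)^{1/2}$. The $H^1$--$\BMO$ inequality reads
\begin{equation}\label{eq:H1}
\sum_R|\lambda_Rc_R|\lesssim\|\lambda\|_{\BMO}\Big\|\Big(\sum_R|c_R|^2\frac{1_R}{|R|}\Big)^{1/2}\Big\|_{L^1}.
\end{equation}
The short proof in \cite{MO} works for all $m$.

\section{Multilinear multi-parameter SIOs and CZOs}\label{sec:SIO}
Let $\scrF_i$ be the span of the indicators of the cubes in $\calD_i$, and let $\scrF_B=\bigotimes_{i\in B}\scrF_i$. The elements of $\scrF=\scrF_{[m]}$ are the step functions. A \emph{form} is an $(n+1)$-linear map $\Lambda\colon\scrF^{n+1}\to\C$. We identify it with an operator by $\Lambda(f_0,\dots,f_n)=\langle T(f_1,\dots,f_n),f_0\rangle$. Let $\|\Lambda\|_{\test}$ be the best constant in condition (1) of Theorem \ref{thm:main}. A form in zero parameters is a number, and all of its norms below mean the absolute value.

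We fix a nonzero, increasing and subadditive function $\omega$ with $\int_0^1\omega(t)\ud t/t<\infty$. Implicit constants may depend on $\omega$, $n$ and $d$. Since $L\omega(2^{-L})\le2\sum_{L/2<l\le L}\omega(2^{-l})$, we have
\begin{equation}\label{eq:dini}
\sum_{L=1,2,4,8,\dots}L\,\omega(2^{-L})<\infty .
\end{equation}

\subsection{Kernel representations and SIOs}
For a tuple $z$ of $n+1$ points of $\R^{d_i}$ let $D(z)$ be its diameter. By $\vec J=(J_0,\dots,J_n)$ we denote a tuple of cubes of $\calD_i$ with a common side length $\ell(\vec J)$, and $D(\vec J)$ is the diameter of their union. We call $\vec J$ \emph{separated} if $D(\vec J)\ge8\ell(\vec J)$.

\begin{defn}\label{defn:SIO}
A form $\Lambda$ is an \emph{SIO} if for each nonempty $B\subset[m]$ and each $\vec g\in\scrF_{B^c}^{n+1}$ there is a kernel $\mathcal K_{\vec g}(z)$, where $z=(z_i)_{i\in B}$ and $z_i\in(\R^{d_i})^{n+1}$, with the following properties.
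\begin{enumerate}[(a)]
\item If $\vec J_i$, $i\in B$, are separated and $R_j=\prod_{i\in B}J_{i,j}$, then
\[
\Lambda(1_{R_0}\otimes g_0,\dots,1_{R_n}\otimes g_n)=\int_{R_0\times\cdots\times R_n}\mathcal K_{\vec g}.
\]
\item Let $A\subset B$, possibly $A=\emptyset$. For $i\in A$ let $\delta_i$ be the difference operator that moves one point of $z_i$ a distance $t_iD(z_i)$, $t_i\le1/4$. Then
\[
\Big|\Big(\prod_{i\in A}\delta_i\Big)\mathcal K_{\vec g}(z)\Big|\le C(\vec g)\prod_{i\in A}\omega(t_i)\prod_{i\in B}D(z_i)^{-nd_i}.
\]
\item We have $C(\vec g)\lesssim|\Omega|$ whenever $|g_j|\le1_\Omega$ for all $j$. For $B=[m]$ this just means that $C(\vec g)$ is a constant.
\end{enumerate}
\end{defn}

Condition (c) is a weak version of Journ\'e's requirement that the partial kernels be bounded operators. The definition in \cite{LMV20} is also covered; see Remark \ref{rem:LMV}.

\subsection{A discrete reformulation}
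A form is a linear functional on $\bigotimes_i\scrF_i^{\otimes(n+1)}$. Thus, given $\gamma_i\in\scrF_i^{\otimes(n+1)}$ for $i\in B$, we may insert $\gamma_B=\bigotimes_{i\in B}\gamma_i$ and obtain a form $\gamma_B\Lambda$ in the variables $B^c$. Put $e(\vec J)=\bigotimes_j|J_j|^{-1}1_{J_j}$. Let $\Gamma_i$ consist of the tensors
\[
D(\vec J)^{nd_i}e(\vec J)\qquad\text{and}\qquad
\frac{D(\vec J)^{nd_i}}{\omega(\ell(\vec J)/D(\vec J))}\big(e(\vec J')-e(\vec J)\big).
\]
In the first kind $\vec J$ is arbitrary. In the second kind $\vec J$ is separated and $J_j'\subset J_j$ for all $j$. Define
\[
\|\Lambda\|_{\CZ}=\sup\big\{\|\gamma_B\Lambda\|_{\test}\colon B\subset[m],\ \gamma_i\in\Gamma_i\big\},
\]
where $B=\emptyset$ is allowed. This norm is symmetric in the $n+1$ slots, and $\|\gamma_B\Lambda\|_{\CZ}\le\|\Lambda\|_{\CZ}$.

\begin{lem}\label{lem:CZ}
If $\Lambda$ is an SIO and $\|\Lambda\|_{\test}<\infty$, then $\|\Lambda\|_{\CZ}<\infty$.
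\end{lem}
\begin{proof}
We estimate $\gamma_B\Lambda(\vec g)$ with $|g_j|\le1_\Omega$. If $\gamma_i$ comes from a tuple that is not separated, then it is $O(|G_i|^{-1})$ times a tensor product of indicators of subsets of a cube $G_i$. We absorb these factors into $\vec g$, replacing $\Omega$ by $\Omega\times\prod_iG_i$. If no variable of $B$ remains, we use $\|\Lambda\|_{\test}$. Otherwise we integrate the estimates (b) and use (c). For tensors of the second kind we move the $n+1$ points one at a time.
\end{proof}

\subsection{The $T1$ conditions and CZOs}
For $I\subset Q$ in $\calD_i$ and $0\le a\le n$, let $\tau^a_{I,Q}$ be the tensor with $h_I$ in the slot $a$ and $1_Q$ in the other slots. Let $\vec J(z)$ and $\vec J'(z)$ be the tuples of side $\ell(I)$ and $\ell(I)/2$ that contain $z$. Then
\[
\tau^a_{I,Q}=\int_{Q^{n+1}}\big(e(\vec J'(z))-e(\vec J(z))\big)h_I(z_a)\ud z .
\]
By the Dini condition, letting $Q\uparrow\R^{d_i}$ produces a series $\tau_I^a=\sum_kc_k\gamma_k$ with $\gamma_k\in\Gamma_i$ and $\sum_k|c_k|\lesssim|I|^{1/2}$. If $\gamma_{[m]}\Lambda$ is uniformly bounded, we may therefore insert $\tau_I^a$ in any of the variables. We write $\tau_R^{\vec a}=\bigotimes_i\tau_{I_i}^{a_i}$.

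\begin{defn}\label{defn:CZO}
Let $\|\Lambda\|_{T1}$ be the supremum of $\|((\gamma_B\otimes\tau_R^{\vec a})\Lambda)_R\|_{\BMO}$ over all $B\subset[m]$, $\gamma_i\in\Gamma_i$ and $\vec a\in\{0,\dots,n\}^{B^c}$. Here $R$ runs over the dyadic rectangles in the variables $B^c$, and for $B=[m]$ the quantity is $|\gamma_B\Lambda|$. We say that $\Lambda$ satisfies the \emph{$T1$ conditions}, or is a CZO, if $\|\Lambda\|_{T1}<\infty$.
\end{defn}

\begin{rem}\label{rem:LMV}
Let $m=2$ and assume the hypotheses of \cite[Section 3]{LMV20} with a Dini modulus. Then $\|\Lambda\|_{T1}<\infty$.

The case $B=\emptyset$ is their product BMO assumption. The case $B=\{1,2\}$ follows from the kernel estimates and weak boundedness; as in \cite{LMV20}, distinct cubes that touch are handled by integrating the size estimate. If $\#B=1$, the partial kernel bounds and the diagonal BMO assumption say that $\Lambda'=\gamma_B\Lambda$ satisfies
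\[
|\Lambda'(1_J,\dots,\phi,\dots,1_J)|\lesssim|J|\qquad\text{whenever } |\phi|\le1_J,\ \textstyle\int\phi=0 .
\]
Replacing $1_J$ by $1_Q$, $Q\supset J$, changes the left side by $O(|J|)$, by the size estimate near $J$ and the Dini estimate away from $J$. Hence $\sum_{I\subset J}(\tau_I^a\Lambda')h_I$ has $L^1$ norm $O(|J|)$, and the John--Nirenberg inequality gives the BMO bound.

For $\gamma$ coming from a separated tuple this argument uses only the kernel assumptions of \cite{LMV20}. Theorem \ref{thm:T1} with $m=1$ then gives $\|\gamma\Lambda\|_{\test}\lesssim1$ (compare \cite{Gr}). So Lemma \ref{lem:CZ}, and with it Theorem \ref{thm:main}, holds for the SIOs of \cite{LMV20}.
\end{rem}

\subsection{Discretisation}
Fix $Q_i\in\calD_i$ and $N\ge1$. Let $E$ be the operator that, in each variable, restricts to $Q_i$ and averages over the dyadic cubes of side $2^{-N}\ell(Q_i)$. We call $\Lambda(Ef_0,\dots,Ef_n)$ a \emph{discretisation} of $\Lambda$. It has a bounded, compactly supported kernel and is defined for all locally integrable functions. Our main task is to prove the following.

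\begin{thm}\label{thm:disc}
If $\|\Lambda\|_{\CZ}\le1$ and $|f_j|\le W_j\in A_\infty$ for $0\le j\le n$, then
\[
|\Lambda(Ef_0,\dots,Ef_n)|\lesssim\int W_0W_1\cdots W_n .
\]
The constant depends on the numbers $[W_j]_{A_\infty}$, but not on the discretisation.
\end{thm}

We decompose $E$ in one variable, dropping the index $i$. For $z\in Q^{n+1}$ let $\vec J_\nu(z)$ be the tuple of side $2^{-\nu}\ell(Q)$ that contains $z$, and let $e_\nu(z)=e(\vec J_{\min(\nu,N)}(z))$. Then $(e_\nu)$ is a martingale on $Q^{n+1}$, and
\[
E\phi_0\otimes\cdots\otimes E\phi_n=\int_{Q^{n+1}}e_N(z)\prod_j\phi_j(z_j)\ud z .
\]

\begin{lem}\label{lem:pieces}
We have a finite sum $e_N=e_0+\sum_{K,L}\gamma_{K,L}$ over dyadic $K\subset Q$ and $L\in\{1,2,4,\dots\}$, where
\begin{enumerate}[\upshape(i)]
\item $\gamma_{K,L}$ is supported in $K\times(K^*\cap Q)^n$;
\item $\gamma_{K,L}$ is constant on products of dyadic cubes of side $2^{-2L}\ell(K)$;
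\item $\gamma_{K,L}(z)$ is a combination of at most two elements of $\Gamma$ with coefficients $O(\omega(2^{-L})|K|^{-n})$;
\item $\gamma_{K,L}$ has mean zero on products of dyadic cubes of side $\ell(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho(z)\le\infty$ be the first $\nu$ for which $\vec J_\nu(z)$ is separated. For $\ell(K)=2^{-\mu}\ell(Q)$ set
\begin{align*}
\gamma_{K,1}&=1_K(z_0)1_{\{\rho\ge\mu\}}(e_{\mu+1}-e_\mu),\\
\gamma_{K,L}&=1_K(z_0)1_{\{\rho=\mu\}}(e_{\mu+2L-1}-e_{\mu+L-1}),\qquad L\ge2 .
\end{align*}
The sum telescopes, and (ii) and (iv) are immediate. If $\rho\ge\mu$, then $D(z)<16\ell(K)$, which gives (i). For $L=1$ we get (iii) from tensors of the first kind. If $L\ge2$ and $\rho=\mu$, then $D(\vec J_{\mu+L-1})\ge6\ell(K)$. So this tuple is separated, and we get (iii) from a tensor of the second kind.
\end{proof}

\section{An interior estimate for mixed differences}\label{sec:interior}
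In this section rectangles are dyadic. We fix $\sigma\in A_\infty$ and $1<s_0<s$ with $\sigma\in A_{s_0}$. Constants may depend on these data and on the $A_1$ characteristics involved.

\begin{prop}\label{prop:interior}
Let $u\in A_1$. There is $\theta>0$ with the following property. Let $h$ be bounded and compactly supported, $F\ge0$ and $\lambda>0$. Suppose that
\begin{equation}\label{eq:osc}
|\Box_{y,y'}h|\le\sum_{x\in\calV(y,y')}F(x),\qquad y,y'\in R,
\end{equation}
for every $R$ with $\ave{u}_R>\theta\lambda$. Then
\[
\int|h|\sigma\lesssim\int_{\{u<\lambda\}}|h|\sigma+\int F\sigma .
\]
\end{prop}

We need three lemmas.

\begin{lem}\label{lem:sol}
Let $(u_t)_{t\in\Z}$ be an increasing sequence of weights with $[u_t]_{A_1}\le A$. Let $0<\theta<1$ and $\sigma(\Omega)<\infty$. Let $G$ be the set of points $x$ for which there are $t$ and $R$ with
\[
x\in R\subset\Omega,\qquad u_t(x)\ge1,\qquad\ave{u_t}_R\le\theta .
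\]
Then $\sigma(G)\lesssim\theta^\epsilon\sigma(\Omega)$ for some $\epsilon=\epsilon([\sigma]_{A_\infty})>0$.
\end{lem}
\begin{proof}
Put $\beta_i=\theta^{i/m}$. Let $G_i$ be the set of points $z$ for which there are $t$ and $I\in\calD_i$ with
\[
z\in I\times\{z_{\hat\imath}\}\subset\Omega,\qquad u_t(z)\ge\beta_{i-1}/A,\qquad\ave{u_t}_I(z_{\hat\imath})\le2\beta_i .
\]
Fix $z_{\hat\imath}$ and a maximal dyadic cube $I_0$ in the corresponding slice of $\Omega$. Every $t$ that occurs for a point of $I_0$ satisfies $\ave{u_t}_{I_0}\le2A\beta_i$ by (W5). Thus $\{u_t\ge\beta_{i-1}/A\}$ has density at most $2A^2\theta^{1/m}$ in $I_0$. These sets increase with $t$, so $G_i$ obeys the same density bound. The $A_\infty$ property of the slices of $\sigma$ gives $\sigma(G_i)\lesssim\theta^\epsilon\sigma(\Omega)$.

Now let $x\in G$, with $t$ and $R=\prod_iI_i$ as in the statement. Let $a_i$ be the average of $u_t$ over $I_1\times\cdots\times I_i\times\{(x_{i+1},\dots,x_m)\}$, so that $a_0\ge1$ and $a_m\le\theta$. Take the first $i\ge1$ with $a_i\le\beta_i$. Then $a_{i-1}\ge\beta_{i-1}$. By (W5) and Chebyshev's inequality, $(y,x_i,\dots,x_m)\in G_i$ for at least half of the points $y\in I_1\times\cdots\times I_{i-1}$. Up to a null set we thus have $G\subset\bigcup_i\{M_{i-1}\cdots M_11_{G_i}\ge1/2\}$, and the claim follows.
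\end{proof}

For a function $\phi(R,y)\ge0$ of a rectangle $R=\prod_iI_i$ and a point $y\in R$, define
\[
\frM\phi(x)=\sup_{I_m\ni x_m}\fint_{I_m}\cdots\sup_{I_1\ni x_1}\fint_{I_1}\phi(R,y)\ud y_1\cdots\ud y_m .
\]
This operator is monotone and subadditive. It equals $M_m\cdots M_1\phi$ if $\phi$ does not depend on $R$.

\begin{lem}\label{lem:iter}
Given $A,c,\epsilon>0$ there is $\theta>0$ such that the following holds. If $[v]_{A_1}\le A$ and $\phi(R,y)=1_{\{\ave{v}_R\le\theta\}}1_{\{v(y)\ge1\}}$, then
\[
\sigma(\{\frM\phi>c\})\le\epsilon\int v^s\sigma .
\]
\end{lem}
\begin{proof}
We use induction on $m$ and may assume that $v\in L^s(\sigma)$. For $m=1$ we have $\frM\phi\le\theta$. For $m\ge2$ write $x=(x',x_m)$ and $R=R'\times I$, and let $\frM'$ be the operator in the first $m-1$ variables. Split $\phi=\phi_1+\phi_2$ according to whether $\ave{v}_{R'}(y_m)\le\theta_1$ or not.

Apply the induction hypothesis on each slice $y_m=\mathrm{const}$. If $\theta_1$ is small, there is a set $V_1$, independent of $I$ and $\theta$, such that $\frM'\phi_1\le c/4+1_{V_1}$ and $\sigma(V_1)$ is as small a multiple of $\int v^s\sigma$ as we wish. Since $\{\frM\phi_1>c/2\}\subset\{M_m1_{V_1}>c/4\}$, we can fix $\theta_1$ so that this set has measure at most $\frac\epsilon2\int v^s\sigma$.

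Suppose that $\frM\phi_2(x)>c/2$. Then for some $I\ni x_m$ the average of $\frM'\phi_2$ over $y_m\in I$ exceeds $c/2$. We have $\frM'\phi_2\le A^{m-1}v(x',y_m)$, and so $\ave{v}_I(x')\ge c':=cA^{1-m}/2$. We also have $\frM'\phi_2\le1$. Hence for a proportion more than $c/2$ of the points $y_m\in I$ there is $R'\ni x'$ with
\begin{equation}\label{eq:V2}
\ave{v}_I(x')\ge c',\qquad\ave{v}_{R'\times I}\le\theta,\qquad\ave{v}_{R'}(y_m)>\theta_1 .
\end{equation}
Let $V_2$ be the set of all $(x',y_m)$ for which \eqref{eq:V2} holds with some $I\ni y_m$ and $R'\ni x'$. We have shown that $\{\frM\phi_2>c/2\}\subset\{M_m1_{V_2}>c/2\}$.

Fix $y_m$, and apply Lemma \ref{lem:sol} in the variable $x'$ with
\[
u_t=\frac1{c'}\sup\{\ave{v}_I\colon I\ni y_m,\ \ell(I)\ge2^{-t}\},\qquad
\Omega=\bigcup\{R'\colon\ave{v}_{R'}(y_m)>\theta_1\}.
\]
By (W5) the supremum is at most $A$ times the average over the smallest $I$, and $v(\cdot,y_m)>\theta_1/A$ almost everywhere on $\Omega$. Integrating in $y_m$ gives $\sigma(V_2)\lesssim(\theta/c')^{\epsilon_0}\theta_1^{-s}\int v^s\sigma$ for some $\epsilon_0>0$. It remains to take $\theta$ small.
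\end{proof}

\begin{lem}\label{lem:small}
Let $u\in A_1$ and $\epsilon>0$. If $\theta$ is small enough, then for all $H\ge0$ supported in $\{u\ge1\}$ we have
\[
\big\|\frM\big(1_{\{\ave{u}_R\le\theta\}}H(y)\big)\big\|_{L^s(\sigma)}\le\epsilon\|H\|_{L^s(\sigma)} .
\]
\end{lem}
\begin{proof}
Let $\Phi$ be the function on the left, and let $k>1$. For $t>0$ put $S=\{H>t/3\}$, so that $H\le t/3+kt1_S+H1_{\{H>kt\}}$. The weight $v=\min(u,\calR1_S)$, with $\calR$ formed on $L^s(\sigma)$, has a controlled $A_1$ characteristic. It satisfies $v\ge1$ on $S$, $v\le u$ and $\int v^s\sigma\lesssim\sigma(S)$. We apply Lemma \ref{lem:iter} with $c=1/(3k)$ to the second term and the $L^{s_0}(\sigma)$ bound of $M_m\cdots M_1$ to the third. For any $\epsilon_1>0$ and small $\theta$ this gives
\[
\sigma(\{\Phi>t\})\lesssim\epsilon_1\sigma(\{H>t/3\})+t^{-s_0}\int_{\{H>kt\}}H^{s_0}\sigma .
\]
Hence $\|\Phi\|_{L^s(\sigma)}^s\lesssim(\epsilon_1+k^{s_0-s})\|H\|_{L^s(\sigma)}^s$. Take $k$ large and $\epsilon_1$ small.
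\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interior}]
We may assume that $\lambda=1$. Let $\Box^i$ be the mixed difference in the first $i$ variables. Put $H_0=|h|^{1/s}$ and
\[
H_i(x)=\sup_{I_i\ni x_i}\fint_{I_i}\fint_{I_i}\cdots\sup_{I_1\ni x_1}\fint_{I_1}\fint_{I_1}\big|\Box^i_{y,y'}h(\cdot,x_{i+1},\dots,x_m)\big|^{1/s}\ud y_1\ud y_1'\cdots\ud y_i\ud y_i' .
\]
These functions are dominated by iterated maximal functions of $H_0$, so they belong to $L^s(\sigma)$. The expression defining $H_{i-1}$ is subadditive in $h$. Therefore the sharp function of $H_{i-1}$ in the variable $x_i$ is at most $H_i$. By \eqref{eq:FS} we get $\|H_0\|_{L^s(\sigma)}\lesssim\|H_m\|_{L^s(\sigma)}$.

In $H_m$ we use \eqref{eq:osc} if $\ave{u}_R>\theta$ and the triangle inequality otherwise. This gives
\[
H_m\le2^m\Big(M_m\cdots M_1\big(F^{1/s}+H_01_{\{u<1\}}\big)+\frM\big(1_{\{\ave{u}_R\le\theta\}}H_01_{\{u\ge1\}}\big)\Big).
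\]
By Lemma \ref{lem:small} the last term can be absorbed when $\theta$ is small.
\end{proof}

\section{Mixed differences away from the support}\label{sec:osc}
We prove Theorem \ref{thm:disc} by induction on $m$, the case $m=0$ being trivial. In this section and the next we assume it for fewer than $m$ parameters. We also assume that $\|\Lambda\|_{\CZ}\le1$, and $T$ denotes the operator of a fixed discretisation of $\Lambda$.

\begin{prop}\label{prop:osc}
Let $W_0,\dots,W_n\in A_\infty$ have an integrable product, and let $|f_j|\le W_j$ for $1\le j\le n$. Suppose that $f_1=0$ on $\{u>\eta\}$, where $u\in A_1$ and $\eta>0$. Then there is $F\ge0$ with
\[
\int FW_0\lesssim\int W_0\cdots W_n
\]
such that $h=T(f_1,\dots,f_n)$ satisfies \eqref{eq:osc} for every dyadic $R$ with $\ave{u}_R>C\eta$. The constants depend only on $[W_j]_{A_\infty}$ and $[u]_{A_1}$.
\end{prop}

\begin{proof}
Put $\alpha=\max([u]_{A_1},33^d)$ and $\lambda_k=(2\alpha^4)^k\eta$. We consider rectangles with $\ave{u}_R>\alpha^2\lambda_m$.

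\subsubsection*{Pieces and cut-offs}
Apply Lemma \ref{lem:pieces} in each variable, adding $e_0$ to $\gamma_{Q,1}$. This preserves (i)--(iii). A \emph{piece} in the variable $i$ is a pair $P_i=(K_i,L_i)$. For $B\ne\emptyset$ and $P_B=(P_i)_{i\in B}$, let $T_{P_B}$ be the operator obtained by replacing $e_N$ with $\gamma_{P_i}$ in the variables $i\in B$. We write $P=P_{[m]}$, so that $T=\sum_PT_P$ and $T_{P_B}=\sum_{P_{B^c}}T_P$. Put $\omega_L=\prod_{i\in B}\omega(2^{-L_i})$. For $y_B\in K_B$ we have
\begin{equation}\label{eq:TPB}
T_{P_B}\vec f(y_B,\cdot)=\omega_L\fint_{K_B^*}\!\cdots\fint_{K_B^*}t_{y_B,z}\big(f_1(z^1,\cdot),\dots,f_n(z^n,\cdot)\big)\ud z^1\cdots\ud z^n ,
\end{equation}
where $t_{y_B,z}$ is a discretisation of a form in the variables $B^c$ with CZ norm $O(1)$.

For $y_i\in K_i$ let $K_i^\circ=K_i^\circ(y_i)$ be the dyadic cube of side $2^{-2L_i}\ell(K_i)$ that contains $y_i$. Define the following functions of $z\in\R^d$:
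\[
\zeta_A=1_{\{\ave{u}_{K_A^\circ}(z_{A^c})>\lambda_{\#A}\}},\qquad
\psi_S=\max_{A\subset S}\zeta_A,\qquad
\chi_B=\sum_{S\subset B}(-1)^{\#(B\setminus S)}\psi_S .
\]
Then $\psi_\emptyset f_1=0$ and $\sum_{B\subset S}\chi_B=\psi_S$. The function $\chi_B$ depends on the pieces and on $y$ only through $K_B^\circ$. Set
\[
h_{P_B}(y)=T_{P_B}(\chi_Bf_1,f_2,\dots,f_n)(y)\qquad\text{if } y_B\in K_B,
\]
and $h_{P_B}(y)=0$ otherwise.

\subsubsection*{An identity for the mixed difference}
Fix $R=\prod_iI_i$. Call $P_i$ \emph{near} if $K_i\subset I_i$, \emph{intermediate} if $I_i\subsetneq K_i$ and $\ell(K_i)\le2^{2L_i}\ell(I_i)$, and \emph{remote} otherwise. We claim that
\begin{equation}\label{eq:identity}
\Box_{y,y'}h=\sum_{B\ne\emptyset}\ \sum_{P_B\text{ intermediate}}\Box_{y,y'}h_{P_B},\qquad y,y'\in R .
\end{equation}
Expand both sides into the operators $T_P$. A term with a remote piece $P_i$ is constant in $y_i\in I_i$, by (i) and (ii); on the right we have $i\notin B$, so the cut-off does not depend on $y_i$ either. Such terms have zero mixed difference.

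Now let $P$ have no remote piece, and let $S$ be the set of its intermediate variables. For $y\in R$ we have $K_S^\circ\subset I_S$, and $T_P$ sees $f_1(z)$ only for $z_{S^c}\in I_{S^c}^*$. At almost every such point
\[
\ave{u}_{K_S^\circ}(z_{S^c})\ge\alpha^{-1}\ave{u}_{R^*}\ge\alpha^{-2}\ave{u}_R>\lambda_m,
\]
and so $\psi_S=1$. Inside $T_P$ we may thus replace $f_1$ by $(\psi_S-\psi_\emptyset)f_1=\sum_{\emptyset\ne B\subset S}\chi_Bf_1$. This proves \eqref{eq:identity}.

For each $L_i$ there are at most $2L_i$ intermediate cubes $K_i$. By H\"older's inequality, \eqref{eq:osc} holds with
\[
F=\sum_{B\ne\emptyset}\sum_{(L_i)_{i\in B}}\prod_{i\in B}(2L_i)^{1-1/s}F_{B,L},\qquad
F_{B,L}=\Big(\sum_{K_B}|h_{P_B}|^s\Big)^{1/s},
\]
for any $s>1$. In view of \eqref{eq:dini} it is enough to find $s$ such that
\begin{equation}\label{eq:goal}
\int F_{B,L}W_0\lesssim\omega_L\prod_{i\in B}L_i^{1/s}\int W_0\cdots W_n .
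\end{equation}

\subsubsection*{The support of the cut-offs}
For a piece $(K,L)$ in the variable $i$, let $Y_{K,L}$ be the set of $x\in\R^d$ with $x_i\in K$ such that, for some $1\le k\le m$,
\[
\ave{u}_{K^\circ(x_i)}(x_{\hat\imath})>\lambda_k/\alpha\qquad\text{and}\qquad\ave{u}_K(x_{\hat\imath})\le2\alpha^2\lambda_{k-1} .
\]
If $K$ and $K'\subset K^\circ(x_i)$ both qualified with the same $k$, then (W5) would give $\lambda_k/\alpha<2\alpha^3\lambda_{k-1}$, which is false. Therefore
\begin{equation}\label{eq:overlap}
\sum_K1_{Y_{K,L}}\le2mL\qquad\text{almost everywhere.}
\end{equation}

Suppose that $z_B\in K_B^*$ and $\chi_B(z)\ne0$, and let $i\in B$. Then $\psi_{S\cup\{i\}}(z)\ne\psi_S(z)$ for some $S\subset B\setminus\{i\}$. Hence there is $A=A'\cup\{i\}$, $A'\subset S$, with $\zeta_A(z)=1$ and $\zeta_{A'}(z)=0$. Put $k=\#A$. By (W5), for almost every such $z$ the first fact gives
\[
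\ave{u}_{K_i^\circ}(x_{A'},z_{A^c})>\lambda_k/\alpha\qquad\text{for a.e. } x_{A'}\in K_{A'}^\circ .
\]
Since $z_i\in K_i^*$, the second gives $\ave{u}_{K_{A'}^\circ\times K_i}(z_{A^c})\le\alpha^2\lambda_{k-1}$. By Chebyshev's inequality we conclude that
\begin{equation}\label{eq:dense}
\ave{1_{Y_{P_i}}}_{K_A^\circ}(z_{A^c})\ge1/2 .
\end{equation}

\subsubsection*{Majorants and the proof of \eqref{eq:goal}}
Choose $r>1$ with $W_0\in A_r$, and form $\calR$ on $L^r(W_0;\ell^2)$. Put
\[
U=\calR\big((W_1\cdots W_n)^{1/r}\big),\qquad G_{K,L}=\calR(U1_{Y_{K,L}}).
\]
These are $A_1$ weights with controlled characteristics, unless $Y_{K,L}$ is null. In that case the corresponding functions $h_{P_B}$ vanish by \eqref{eq:dense}. By (W2) and \eqref{eq:overlap} we have
\begin{equation}\label{eq:UG}
\|U\|_{L^r(W_0)}^r\lesssim\int W_0\cdots W_n,\qquad
\Big\|\Big(\sum_KG_{K,L}^2\Big)^{1/2}\Big\|_{L^r(W_0)}\lesssim L^{1/2}\|U\|_{L^r(W_0)} .
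\end{equation}

Fix $P_B$ and $y_B\in K_B$. Consider the $A_1$ weights
\[
\overline U(z)=\ave{U}_{K_B^*}(z_{B^c}),\qquad
\widetilde G_i(z)=\sum_{A\,:\,i\in A\subset B}\ave{G_{P_i}}_{K_A^\circ}(z_{A^c}).
\]
We have $U\gtrsim\overline U$ when $z_B\in K_B^*$. There \eqref{eq:dense} shows that $\widetilde G_i\gtrsim\overline U$ for all $i\in B$ wherever $\chi_B\ne0$. Consequently, for $z_B\in K_B^*$ and $0<\delta<1/m$,
\[
|\chi_Bf_1|\lesssim W_1':=W_1\prod_{i\in B}\big(\widetilde G_i/\overline U\big)^\delta .
\]
We fix $\delta$ small, depending only on $[W_0]_{A_\infty}$ and $[W_1]_{A_\infty}$. Then $W_1'\in A_\infty$ with a controlled characteristic, by (W1) and (W3).

The reverse H\"older inequality for $W_1$, followed by H\"older's and Jensen's inequalities, gives for small $\delta$ that
\[
\ave{W_1'}_{K_B^*}\lesssim\ave{W_1}_{K_B^*}\prod_{i\in B}\big(\ave{\widetilde G_i}_{K_B^*}/\overline U\big)^\delta .
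\]
By (W4) we have $\prod_{j\ge1}\ave{W_j}_{K_B^*}\lesssim\overline U^r$. By (W5), for almost every $y_B$ we have $\ave{\widetilde G_i}_{K_B^*}\lesssim G_{P_i}(y_B,\cdot)$ and $\overline U\lesssim U(y_B,\cdot)$.

Now apply the induction hypothesis to each operator $t_{y_B,z}$ in \eqref{eq:TPB}, using the slices of $W_1',W_2,\dots,W_n$ as majorants, and average in $z$. For every $A_\infty$ weight $v$ in the variables $B^c$ we obtain
\begin{align*}
\int|h_{P_B}(y_B,\cdot)|\,v
&\lesssim\omega_L\int\ave{W_1'}_{K_B^*}\prod_{j\ge2}\ave{W_j}_{K_B^*}\,v\\
&\lesssim\omega_L\int\Big(U^{r-\delta\#B}\prod_{i\in B}G_{P_i}^\delta\Big)(y_B,\cdot)\,v .
\end{align*}
Take $s=2/\delta$. By Lemma \ref{lem:extra} we may take $\ell^s$ norms over $K_B$ inside both integrals. Then choose $v=W_0(y_B,\cdot)$ and integrate in $y_B$. The result is
\[
\int F_{B,L}W_0\lesssim\omega_L\int U^{r-\delta\#B}\prod_{i\in B}\Big(\sum_{K_i}G_{K_i,L_i}^2\Big)^{\delta/2}W_0 .
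\]
H\"older's inequality and \eqref{eq:UG} now give \eqref{eq:goal}.
\end{proof}

\section{Weighted and quasi-Banach estimates}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:disc}]
Write $\Lambda_E$ for the discretised form. It inherits the testing condition. Indeed, let $|f_j|\le1_\Omega$ be measurable and put $g=E1_\Omega$. Then $Ef_j=\int_0^1g^{-1}Ef_j\,1_{\{g>t\}}\ud t$, and so
\begin{equation}\label{eq:testE}
|\Lambda_E(\vec f)|\le\int_{[0,1]^{n+1}}|\{g>\min_jt_j\}|\ud t\le(n+1)|\Omega| .
\end{equation}

\subsubsection*{Level sets}
We may assume that $W_0\cdots W_n$ is integrable. By (W1) write $W_j=u_{2j}u_{2j+1}^{1-s}$ with $u_l\in A_1$, and let $b=(\log u_l)_{l=0}^{2n+1}$. For $k\in\Z^{2n+2}$ put
\[
X_k=\{x\colon b(x)\in k+[0,1)^{2n+2}\}.
\]
By (W3) there is $\epsilon>0$ such that the weights $W_je^{\pm\epsilon|b-k|}$ belong to $A_\infty$ uniformly in $k$. For $\vec k=(k^0,\dots,k^n)$ define
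\[
\Sigma(\vec k)=\int\prod_{j=0}^nW_je^{-\epsilon|b-k^j|/2}.
\]
Then $\sum_{\vec k}\Sigma(\vec k)\lesssim\int W_0\cdots W_n$. Moreover, replacing one $k^j$ by $k$ changes $\Sigma(\vec k)$ by a factor of at most $e^{\epsilon|k-k^j|/2}$.

Let $\calN$ be the best constant such that
\[
|\Lambda_E(\vec f)|\le\calN\,\Sigma(\vec k)\qquad\text{for all $\vec k$ and all } |f_j|\le W_j1_{X_{k^j}} .
\]
It is enough to show that $\calN\lesssim1$. We have $\calN<\infty$. This is because $\Lambda_E$ has a bounded, compactly supported kernel and $W_je^{\epsilon|b|}$ is locally integrable, so that the left side is $O(\prod_je^{-\epsilon|k^j|})$, whereas $\Sigma(\vec k)\ge\Sigma(0)\prod_je^{-\epsilon|k^j|/2}$.

Fix $\vec k$ and $\vec f$ as in the definition of $\calN$, and let $\rho=\max_{j,j'}|k^j-k^{j'}|$.

\subsubsection*{Nearby level sets}
Suppose that $\rho\le\rho_0$. On $\Omega=\bigcup_jX_{k^j}$ each $W_j$ is comparable to a constant, and $|b-k^j|\le\rho_0+1$. So \eqref{eq:testE} gives $|\Lambda_E(\vec f)|\le C(\rho_0)\Sigma(\vec k)$.

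\subsubsection*{Distant level sets}
Suppose that $\rho>\rho_0$. Since the hypothesis is symmetric in the slots, we may assume that $k_l^0-k_l^1=\rho$ for some $l$. Then $f_1$ vanishes on $\{u_l>\eta\}$, where $\eta=\exp(k_l^1+1)$. Put $V_j=W_je^{-\epsilon|b-k^j|}$, so that $|f_j|\lesssim V_j$ and $\int V_0\cdots V_n\le\Sigma(\vec k)$.

Let $h=T(f_1,\dots,f_n)$. We apply Proposition \ref{prop:osc} with the weights $V_j$, and then Proposition \ref{prop:interior} with $\sigma=V_0$. This yields
\[
|\Lambda_E(\vec f)|\lesssim\int|h|V_0\lesssim\int_{\{u_l<C\eta\}}|h|V_0+\Sigma(\vec k).
\]
The set $\{u_l<C\eta\}$ is covered by the sets $X_k$ with $|k-k^0|\ge\rho-C'$. By the definition of $\calN$ we have
\[
\int_{X_k}|h|V_0\lesssim e^{-\epsilon|k-k^0|}\calN\,\Sigma(k,k^1,\dots,k^n)\le e^{-\epsilon|k-k^0|/2}\calN\,\Sigma(\vec k).
\]
Summing over $k$ and taking $\rho_0$ large, we get $|\Lambda_E(\vec f)|\le(C+\calN/2)\Sigma(\vec k)$.

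The choice of $\rho_0$ depends only on the numbers $[W_j]_{A_\infty}$. The two cases give $\calN\le\max(C(\rho_0),C+\calN/2)$, and so $\calN\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (4)$\Rightarrow$(2)$\Rightarrow$(1) are trivial. Assume (1). By Lemma \ref{lem:CZ} we have $\|\Lambda\|_{\CZ}<\infty$, and this is all that we use from now on.

Apply Theorem \ref{thm:disc} with $W_j=\calR f_j$, where $\calR$ is formed on $L^{n+1}$. We see that $\Lambda$ extends boundedly to $(L^{n+1})^{n+1}$. Letting $E$ tend to the identity gives
\begin{equation}\label{eq:master}
|\Lambda(f_0,\dots,f_n)|\lesssim\int W_0\cdots W_n,\qquad f_j\in L^{n+1},\quad|f_j|\le W_j\in A_\infty .
\end{equation}
Taking the supremum over $f_0$ with $W_0=v$ gives (3) for $q=1$. Lemma \ref{lem:extra} gives all $q$.

Assume (3), and let $\vec w\in A_{\vec p}$ and $\sigma_j=w_j^{-p_j'}$. If $p_j=\infty$, put $W_j=\|f_jw_j\|_{L^\infty}\sigma_j$. Otherwise put $W_j=\sigma_jg_j$, where $g_j$ is the Rubio de Francia majorant of $f_j/\sigma_j$ formed with $M^{\sigma_j}$ on $L^{p_j}(\sigma_j)$. Then
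\[
\ave{W_j}_R\lesssim\ave{\sigma_j}_R\operatorname*{ess\,inf}_Rg_j\lesssim\exp\ave{\log W_j}_R .
\]
In both cases $W_j\in A_\infty$, $|f_j|\le W_j$ and $\|W_jw_j\|_{L^{p_j}}\le2\|f_jw_j\|_{L^{p_j}}$. Now (4) follows from (3), with $q=p$ and $v=(w_1\cdots w_n)^p$, and H\"older's inequality.
\end{proof}

\section{The $T1$ theorem}\label{sec:T1}
\subsection{Paraproducts in one variable}
Fix a variable $i$ and a slot $a$. Let $\lambda=(\lambda_I)_{I\in\calD_i}$ be forms in the other variables with $\|\lambda_I\|_{T1}\lesssim|I|^{1/2}$. Define
\[
\pi^a[\lambda](\vec f)=\sum_I\lambda_I\big(\ave{f_0}_I,\dots,\langle f_a,h_I\rangle,\dots,\ave{f_n}_I\big),
\]
where the pairing is taken in the variable $x_i$. The series converges absolutely for step functions. We also set $\Pi_i\Lambda=\sum_a\pi^a[(\tau_I^a\Lambda)_I]$.

\begin{lem}\label{lem:para}
The operators $\Pi_i$ are commuting projections that are bounded in the $T1$ norm. Moreover, let $\kappa$ be a step function of $x_i$ whose values are forms in the other variables, and let $\lambda_I=\int\kappa h_I$. Then $\pi^a[\lambda]$ is fixed by $\Pi_i$, and $\|\pi^a[\lambda]\|_{T1}\lesssim\sup_{x_i}\|\kappa(x_i)\|_{T1}$.
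\end{lem}
\begin{proof}
Directly from the definitions, $\tau_I^{a'}\pi^a[\lambda]=\delta_{aa'}\lambda_I$ and
\[
e(\vec J)\pi^a[\lambda]=\sum_{I\supset J_0\cup\dots\cup J_n}\ave{h_I}_{J_a}|I|^{-n}\lambda_I .
\]
If $\vec J$ is separated, the last sum does not change when the $J_j$ are replaced by subcubes. Hence for every $\gamma\in\Gamma_i$ we have $\gamma\pi^a[\lambda]=\sum_Ic_I|I|^{-1/2}\lambda_I$ with $\sum_I|c_I|\lesssim1$.

It follows that $\pi^a[\lambda]$ is fixed by $\Pi_i$, and that its $T1$ norm is controlled by the BMO norms of the sequences $(\gamma_B\otimes\tau_{R'}^{\vec a})\lambda_I$, indexed by $I\times R'$, where $i\notin B$. For $\lambda_I=\tau_I^a\Lambda$ these norms are at most $\|\Lambda\|_{T1}$. For $\lambda_I=\int\kappa h_I$ put $b_{R'}=(\gamma_B\otimes\tau_{R'}^{\vec a})\kappa$, and let $\Omega_{x_i}$ denote the slices of a set $\Omega$. Bessel's inequality gives
\[
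\sum_{I\times R'\subset\Omega}|\langle b_{R'},h_I\rangle|^2\le\int\sum_{R'\subset\Omega_{x_i}}|b_{R'}(x_i)|^2\ud x_i\le|\Omega|\sup_{x_i}\|\kappa(x_i)\|_{T1}^2 .
\]
Finally, the $\Pi_i$ commute because they act on different variables.
\end{proof}

\subsection{Proof of Theorem \ref{thm:T1}}
By Section \ref{sec:main} and Remark \ref{rem:LMV} it is enough to show that $\|\Lambda\|_{T1}\le1$ implies $\|\Lambda\|_{\CZ}\lesssim1$. We use induction on $m$. Thus $\|\gamma\Lambda\|_{\CZ}\lesssim1$ for all $\gamma\in\bigcup_i\Gamma_i$, and only $\|\Lambda\|_{\test}$ has to be estimated. We do this under the additional assumption
\begin{equation}\label{eq:Hi}
\Pi_l\Lambda=\Lambda\qquad\text{for all } l<i,
\end{equation}
by downward induction on $i$. The case $i=1$ is the theorem.

\subsubsection*{Full paraproducts}
Let $i=m+1$. Then $\Lambda=\Pi_1\cdots\Pi_m\Lambda$ is a sum over $\vec a$ of the forms $\sum_R(\tau_R^{\vec a}\Lambda)c_R$, where
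\[
c_R=\prod_{j=0}^n\big\langle\langle f_j,h_{I_{A_j}}\rangle\big\rangle_{I_{A_j^c}},\qquad A_j=\{l\colon a_l=j\}.
\]
The sets $A_j$ partition $[m]$. Writing $\Delta_{I_{A_j}}$ for the martingale difference in the variables $A_j$, we get
\[
\sum_R|c_R|^2\frac{1_R}{|R|}\lesssim\prod_{j=0}^n\sum_{I_{A_j}}\big(M\Delta_{I_{A_j}}f_j\big)^2 .
\]
By \eqref{eq:H1}, (W2) and the square function estimate, $\Lambda$ is bounded on $(L^{n+1})^{n+1}$. This gives the testing condition.

\subsubsection*{The induction step}
Let $i\le m$. By Lemma \ref{lem:para} the induction hypothesis applies to $\Pi_i\Lambda$. It remains to show that $|(\Lambda-\Pi_i\Lambda)(\vec f)|\lesssim|\Omega|$ for step functions $|f_j|\le1_\Omega$.

Apply Lemma \ref{lem:pieces} in the variable $i$ only, with $Q$ and $N$ so large that $Ef_j=f_j$. The term $e_0$ contributes $O(|Q|^{-n})$, which vanishes as $Q\uparrow\R^{d_i}$. The other terms are
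\[
\Lambda_{K,L}(\vec f)=\int(\gamma_{K,L}(z)\Lambda)\big(f_0(z_0,\cdot),\dots,f_n(z_n,\cdot)\big)\ud z .
\]
Let $\kappa_{K,L}^a(z_a)$ be the integral of $\gamma_{K,L}(z)\Lambda$ over all $z_j$ with $j\ne a$. Let $\pi_{K,L}^a$ be the associated paraproduct from Lemma \ref{lem:para}. We have $\sum_{K,L}\int\kappa_{K,L}^ah_I=\tau_{I,Q}^a\Lambda$ for $I\subset Q$ with $\ell(I)>2^{-N}\ell(Q)$. By dominated convergence, $\sum_{a,K,L}\pi_{K,L}^a(\vec f)\to\Pi_i\Lambda(\vec f)$ as $Q\uparrow\R^{d_i}$. So it suffices to estimate the sum of the forms
\[
\Theta_{K,L}=\Lambda_{K,L}-\sum_a\pi_{K,L}^a .
\]

The form $\pi_{K,L}^a$ has $T1$ norm $O(\omega(2^{-L}))$ and satisfies \eqref{eq:Hi} with $i+1$ in place of $i$. By induction its CZ norm is $O(\omega(2^{-L}))$. The forms $\gamma_{K,L}(z)\Lambda$ have CZ norm $O(\omega(2^{-L})|K|^{-n})$. Apply \eqref{eq:master} to these forms, with two Rubio de Francia majorants and with constants as the other majorants. For any two slots $a\ne a'$ we get
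\begin{equation}\label{eq:two}
|\Theta_{K,L}(\vec g)|\lesssim\omega(2^{-L})\|g_a\|_{L^2}\|g_{a'}\|_{L^2}\prod_{j\ne a,a'}\|g_j\|_{L^\infty}.
\end{equation}

Let $\ell(K)=2^{-\mu}\ell(Q)$, and let $E_\nu$ average in $x_i$ over the dyadic cubes of side $2^{-\nu}\ell(Q)$. By (i), (ii) and (iv), in $\Theta_{K,L}(\vec f)$ we may replace $f_j$ by $c_j+g_{j,K}$, where
\[
c_j=1_{K^*\cap Q}\ave{f_j}_K,\qquad g_{j,K}=1_{K^*\cap Q}\big(E_{\mu+2L}f_j-\ave{f_j}_K\big).
\]
Expand by multilinearity. The term without any $g_{j,K}$ vanishes by (iv). If $g_{a,K}$ is the only such factor, then $\pi_{K,L}^{a'}$ vanishes for $a'\ne a$, while $\Lambda_{K,L}$ and $\pi_{K,L}^a$ both equal
\[
\int\kappa_{K,L}^a(x_i)\big(\ave{f_0}_K,\dots,g_{a,K}(x_i,\cdot),\dots,\ave{f_n}_K\big)\ud x_i .
\]
These terms cancel. In all the remaining terms \eqref{eq:two} applies, and so
\[
|\Theta_{K,L}(\vec f)|\lesssim\omega(2^{-L})\sum_j\|g_{j,K}\|_{L^2}^2 .
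\]

We claim that $\sum_K\|g_{j,K}\|_{L^2}^2\lesssim L\|f_j\|_{L^2}^2$. For the part $E_{\mu+2L}f_j-E_\mu f_j$ this is orthogonality. The rest consists of the differences $\ave{f_j}_{K'}-\ave{f_j}_K$, where $K'\subset K^*\cap Q$ is a cube of the same size as $K$. Expand these into the martingale differences $(E_{\mu-l+1}-E_{\mu-l})f_j$, $1\le l\le\mu$. The $l$th one contributes only when $K$ and $K'$ lie within $O(\ell(K))$ of the boundary of a dyadic cube of side $2^{l-1}\ell(K)$. Such cubes fill a proportion $O(2^{-l})$ of each cube of that size. The $l$th term therefore contributes $O(2^{-l/2}\|f_j\|_{L^2})$ to the square root of the sum, and the claim follows.

Altogether, $\sum_{K,L}|\Theta_{K,L}(\vec f)|\lesssim\sum_LL\omega(2^{-L})|\Omega|\lesssim|\Omega|$ by \eqref{eq:dini}. This completes the proof. \qed

\section{A bounded SIO with an unbounded partial adjoint}\label{sec:example}
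The following is a smooth multilinear version of a dyadic example in \cite{MO}. Let $m=2$ and $d_1=d_2=1$. Let $(\psi_I)$ be an orthonormal basis of compactly supported $C^1$ wavelets, indexed by the standard dyadic intervals. Let $\varphi_I$ be a smooth bump adapted to $I$, supported in $I$ and with integral $1$. Define
\[
\Lambda(\vec f)=\sum_{|I|=|J|}|I|\,\langle f_0,\psi_I\otimes\varphi_J\rangle\langle f_1,\varphi_I\otimes\psi_J\rangle\prod_{j\ge2}\langle f_j,\varphi_I\otimes\varphi_J\rangle .
\]
By the Cauchy--Schwarz and Bessel inequalities, $\Lambda$ is bounded on $L^2\times L^2\times L^\infty\times\cdots\times L^\infty$, and so it satisfies (1).

The partial kernel in the first variable is
\[
\sum_I|I|^{1/2}\psi_I(z_0)\prod_{j\ge1}\varphi_I(z_j)\sum_{|J|=|I|}|J|^{1/2}\langle g_1,\psi_J\rangle\prod_{j\ne1}\langle g_j,\varphi_J\rangle .
\]
The inner sum involves a single scale and is $O(|\Omega|)$ when $|g_j|\le1_\Omega$. The other partial kernel is symmetric, and the full kernel estimates follow by summing geometric series. So $\Lambda$ is an SIO with $\omega(t)=t$, and it satisfies all the estimates of Theorem \ref{thm:main}.

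Interchanging the slots $0$ and $1$ in the second variable gives the partial adjoint
\[
\sum_{|I|=|J|}|I|\,\langle f_0,\psi_I\otimes\psi_J\rangle\prod_{j\ge1}\langle f_j,\varphi_I\otimes\varphi_J\rangle .
\]
Take $f_j=1_{[0,1]^2}$ for $j\ge1$, and $f_0=\sum|I|\,\psi_I\otimes\psi_J$, summed over the first $k$ generations of dyadic squares in $[0,1]^2$. The form then equals $k$, while $\|f_0\|_{L^2}=k^{1/2}$. This partial adjoint is an SIO, so by Theorem \ref{thm:main} it is unbounded for every tuple in (2). In particular, $\Lambda$ does not satisfy the $T1$ conditions.

\end{document}
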